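\documentclass[10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newcommand{\ceil}[1]{\left\lceil #1\right\rceil}
\newcommand{\floor}[1]{\left\lfloor #1\right\rfloor}

\title{Sharp Degree Conditions for Red Cliques versus Blue Paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove the conjecture of Arag\~ao, Marciano, and Mendon\c{c}a on the
minimum degree that forces a red \(K_r\) or a blue \(t\)-vertex path in
every red--blue edge-coloring of an \(n\)-vertex graph. This determines
the threshold for all \(r\), \(t\), and \(n\). The main step is to show
that every \(n\)-vertex graph with maximum degree \(\Delta\) and clique
number \(\omega\) has an independent set of size at least
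\(n/\max\{\omega,\lceil(5\Delta+3)/6\rceil\}\). The term
\(\lceil(5\Delta+3)/6\rceil\) is best possible for every
\(\Delta\ge2\).
\end{abstract}

\section{Introduction}

Let \(P_t\) be the path on \(t\) vertices. We write \(G\to(K_r,P_t)\)
if every red--blue edge-coloring of \(G\) contains a red \(K_r\) or a
blue \(P_t\). By a 1977 theorem of Chv\'atal~\cite{chvatal}, which holds
for all trees, \(K_n\to(K_r,P_t)\) exactly when \(n>(r-1)(t-1)\). In
2012, Schelp~\cite{schelp} asked how far Ramsey results for sparse
graphs survive when the complete host graph is replaced by a graph of
large minimum degree.

Arag\~ao, Marciano, and Mendon\c{c}a~\cite{amm} studied this question
for cliques and paths. They found the exact minimum degree condition
when \(n=(r-1)(t-1)+1\), and also when \(r=3\) and \(n\) is arbitrary.
They conjectured a formula for the general case, which involves the
integer \(k\) defined by
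\begin{equation}\label{eq:range}
 k(r-1)(t-1)<n\le(k+1)(r-1)(t-1).
\end{equation}
Recently, You~\cite{you} proved the conjecture for \(k\ge t-3\), that
is, when the path is short compared with the host graph. We prove it in
full.

\begin{theorem}\label{thm:main}
Let \(r,t\ge2\) and \(k\ge1\) be integers, and let \(G\) be a graph on
\(n>k(r-1)(t-1)\) vertices. If
\[
 \delta(G)\ge n-\ceil{\frac{k}{k+1}\ceil{\frac{n}{r-1}}},
\]
then \(G\to(K_r,P_t)\).
\end{theorem}

The following construction from~\cite{amm} shows that the degree
condition is sharp throughout the range~\eqref{eq:range}. Put
\(M=\ceil{n/(r-1)}\) and split \(n\) vertices into \(r-1\) groups of
size at most \(M\). Divide each group as evenly as possible into
\(k+1\) blue cliques, with no edges between them, and join different
groups completely in red. There is no red \(K_r\), and every blue
component has at most \(t-1\) vertices. Each vertex has at most
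\(M-\floor{M/(k+1)}=\ceil{kM/(k+1)}\) non-neighbors other than itself.

A red clique is an independent set in the complement of the red graph,
and we derive Theorem~\ref{thm:main} from a bound on the independence
number of an arbitrary graph.

\begin{theorem}\label{thm:alpha}
Every graph \(\Gamma\) with maximum degree \(\Delta\) and clique number
\(\omega\) satisfies
\[
 \alpha(\Gamma)\ge\frac{|\Gamma|}{\max\{\omega,\ceil{(5\Delta+3)/6}\}}.
\]
\end{theorem}

The classical bound in terms of these parameters is
\(\alpha(\Gamma)\ge2|\Gamma|/(\Delta+\omega+1)\), due to
Fajtlowicz~\cite{fajtlowicz}. When \((5\Delta+3)/6\le\omega\le\Delta\),
Theorem~\ref{thm:alpha} improves it to \(|\Gamma|/\omega\), the value
attained by disjoint cliques. This is the range needed for
Theorem~\ref{thm:main}. For \(\omega=\Delta\ge3\) the improved bound
follows from Brooks' theorem~\cite{brooks}. For \(\Delta\ge9\) and
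\(\omega\le\Delta-1\), Theorem~\ref{thm:alpha} gives
\(\alpha(\Gamma)\ge|\Gamma|/(\Delta-1)\), as predicted by the coloring
conjecture of Borodin and Kostochka~\cite{bk}.

The expression \(\max\{\omega,\ceil{(5\Delta+3)/6}\}\) comes from the
work of Cranston and Rabern~\cite{cr}. They conjectured that it bounds
the chromatic number of every vertex-transitive graph, and proved a
fractional version, which for those graphs is a bound on the
independence number. We know of no earlier proof for general graphs.
In that generality the coloring statement is false, even fractionally,
as the join of \(C_5\) and a large clique shows.

Blow-ups of the five-cycle, as used by Catlin~\cite{catlin}, show that
Theorem~\ref{thm:alpha} is sharp. Let \(L\ge2\) and \(\Delta\) be
integers with \(6L\le5\Delta+2\), and put \(m=2L+1\). Replace the
\(i\)th vertex of \(C_5\) by a clique of order
\(\floor{im/5}-\floor{(i-1)m/5}\), and each edge by a complete
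bipartite graph. The resulting graph has clique number at most
\(\ceil{2m/5}\le L\), maximum degree at most
\(\ceil{3m/5}-1\le\Delta\), and independence number \(2<m/L\).

Our proof resembles the scheme that Liu, Teodomiro, and Yang~\cite{lty}
used for covers by cycles of one color, building on Pokrovskiy,
Versteegen, and Williams~\cite{pvw}. In that scheme, minimality of a
counterexample bounds an intersection, exchanges in a longest
monochromatic cycle produce cliques of the other color, and these
cliques are played against the intersection bound. Here the extremal
object is a maximum independent set, and minimality bounds the
intersections of the neighborhoods of independent vertices. We use
this bound to show that representatives of large cliques can always be
moved away from two given vertices. Exchanges in the independent set
then produce further cliques, and a count completes the proof of
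Theorem~\ref{thm:alpha}. A successor argument on a longest blue path
reduces Theorem~\ref{thm:main} to Theorem~\ref{thm:alpha} when
\(k\ge2\). The case \(k=1\) needs only the method of~\cite{amm} and is
included in the appendix.

\section{Transversal and path tools}

For a vertex set \(S\), let \(N(S)\) be the set of vertices with a
neighbor in \(S\), and put \(N[S]=S\cup N(S)\). Given disjoint vertex
sets \(Y_1,\ldots,Y_p\), called \emph{classes}, an \emph{independent
transversal} is an independent set consisting of one vertex from each
class. An edge is \emph{crossing} if its ends lie in different classes.
Classes are allowed to be empty.

The first lemma is due to Haxell~\cite{haxell95,haxell01}. We need the
structure that her argument produces, so we give the proof.

\begin{lemma}\label{lem:haxell}
Suppose that \(Y_1,\ldots,Y_p\) have no independent transversal. Then,
for some \(j\ge0\), there are \(j+1\) classes, with union \(Y\), and
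sets \(T,X\subseteq Y\) such that:
\begin{enumerate}[label=(\roman*)]
\item \(T\) is an independent transversal of \(j\) of these classes;
\item \(|X|\le j\);
\item every vertex of \(Y\) is joined to \(T\cup X\) by a crossing edge.
\end{enumerate}
\end{lemma}

\begin{proof}
Delete all edges that are not crossing. By passing to a minimal family
of classes, we may assume that \(Y_1,\ldots,Y_{p-1}\) have an
independent transversal. A \emph{configuration} consists of such a
transversal \(M\) and a sequence \(x_1,\ldots,x_\ell\), where
\(\ell\ge0\), such that the sets \(T_i=N(x_i)\cap M\) satisfy:
\begin{enumerate}[label=(\alph*)]
\item \(x_i\) lies in \(Y_p\) or in a class meeting
\(T_1\cup\cdots\cup T_{i-1}\);
\item \(x_i\) has no neighbor in
\(\{x_1,\ldots,x_{i-1}\}\cup T_1\cup\cdots\cup T_{i-1}\);
\item \(T_i\ne\varnothing\) for \(i<\ell\).
\end{enumerate}
The sets \(T_i\) are disjoint by (b), so \(\ell\le p\). Choose a
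configuration for which \((|T_1|,\ldots,|T_\ell|,\infty)\) is
lexicographically smallest.

Suppose that \(\ell\ge1\) and \(T_\ell=\varnothing\). Then
\(x_\ell\notin Y_p\), since otherwise \(M\cup\{x_\ell\}\) would be an
independent transversal of all the classes. Hence \(x_\ell\) shares its
class with some \(y\in T_i\), where \(i<\ell\). Replace \(y\) by
\(x_\ell\) in \(M\), and keep only \(x_1,\ldots,x_i\). By (b), the sets
\(T_1,\ldots,T_{i-1}\) are unchanged and \(T_i\) loses \(y\). This is a
smaller configuration, a contradiction.

Thus every \(T_i\) is nonempty. Put \(T=T_1\cup\cdots\cup T_\ell\),
\(j=|T|\), and \(X=\{x_1,\ldots,x_\ell\}\), and take \(Y_p\) together
with the classes that meet \(T\). Properties (i) and (ii) hold. A
vertex violating (iii) could be appended as \(x_{\ell+1}\), again
giving a smaller configuration.
\end{proof}

The second lemma is Dirac's successor argument~\cite{dirac}.

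\begin{lemma}\label{lem:path}
A connected graph \(H\) with minimum degree at least \(d\) has a path
on at least \(\min\{|H|,2d+1\}\) vertices.
\end{lemma}

\begin{proof}
Let \(P=v_1\cdots v_\ell\) be a longest path, and suppose that
\(\ell\le2d\) and \(\ell<|H|\). All neighbors of \(v_1\) and of
\(v_\ell\) lie on \(P\). The neighbors of \(v_1\) and the successors of
the neighbors of \(v_\ell\) form two subsets of
\(\{v_2,\ldots,v_\ell\}\) of size at least \(d\), so they share a
vertex \(v_{i+1}\). Then
\(v_1\cdots v_iv_\ell v_{\ell-1}\cdots v_{i+1}v_1\) is a cycle through
\(V(P)\), or a single edge if \(\ell=2\). Some edge of \(H\) leaves
\(V(P)\), and it gives a longer path.
\end{proof}

\section{Minimum-counterexample structure}\label{sec:minimal}

Let \(L\) be a positive integer. Call a graph \(\Gamma\)
\emph{\(L\)-critical} if \(|\Gamma|>L\alpha(\Gamma)\), while
\(|\Gamma'|\le L\alpha(\Gamma')\) for every proper induced subgraph
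\(\Gamma'\). Any graph with \(|\Gamma|>L\alpha(\Gamma)\) has an
\(L\)-critical induced subgraph.

\begin{lemma}\label{lem:critical}
In an \(L\)-critical graph \(\Gamma\), every nonempty independent set
\(S\) satisfies \(|N[S]|\ge L|S|+1\).
\end{lemma}

\begin{proof}
Put \(\Gamma'=\Gamma-N[S]\). Adding \(S\) to an independent set of
\(\Gamma'\) shows that \(\alpha(\Gamma')\le\alpha(\Gamma)-|S|\).
Therefore
\[
 |\Gamma|-|N[S]|\le L\alpha(\Gamma')\le L\alpha(\Gamma)-L|S|
 <|\Gamma|-L|S|.\qedhere
\]
\end{proof}

Suppose now that Theorem~\ref{thm:alpha} fails for some graph, and let
\(L=\max\{\omega,\ceil{(5\Delta+3)/6}\}\) for that graph. Fix an
\(L\)-critical induced subgraph \(\Gamma\), and put
\(\lambda=\Delta+1-L\). Then
\begin{equation}\label{eq:basic}
 \omega(\Gamma)\le L,\qquad
 |N[v]|\le L+\lambda\ \text{ for every }v,\qquad
 L\ge5\lambda-2,
\end{equation}
where the last inequality is a restatement of \(6L\ge5\Delta+3\).
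Lemma~\ref{lem:critical}, applied to a single vertex, gives
\(\lambda\ge1\). We keep this notation until the end of
Section~\ref{sec:alpha}.

The following bound plays the role of the intersection bound
in~\cite[Lemma~3.2]{lty}. Say that an independent set \(S\)
\emph{covers a vertex twice} if that vertex lies in \(N[v]\) for at
least two \(v\in S\).

\begin{lemma}\label{lem:intersection}
A nonempty independent set \(S\) covers at most \(\lambda|S|-1\)
vertices twice.
\end{lemma}

\begin{proof}
The number of such vertices is at most \(\sum_{v\in S}|N[v]|-|N[S]|\).
By~\eqref{eq:basic} and Lemma~\ref{lem:critical}, this is at most
\((L+\lambda)|S|-L|S|-1\).
\end{proof}

Call a clique \(Q\) \emph{large} if \(|Q|\ge L-\lambda+1\).
By~\eqref{eq:basic}, a large clique has at least \(4\lambda-1\)
vertices. Let \(Q^+\) consist of \(Q\) and all vertices adjacent to
every vertex of \(Q\).

\begin{lemma}\label{lem:large}
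For every large clique \(Q\):
\begin{enumerate}[label=(\roman*)]
\item each vertex of \(Q\) has at most \(2\lambda-1\) neighbors outside
\(Q\);
\item each vertex outside \(Q^+\) has at most \(2\lambda-1\) neighbors
in \(Q\);
\item \(Q^+\) is a clique, and hence \(|Q^+|\le L\).
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) holds because \(L+\lambda-|Q|\le2\lambda-1\). If
\(u\notin Q^+\), choose a non-neighbor \(q\in Q\) of \(u\). The set
\(\{u,q\}\) covers every neighbor of \(u\) in \(Q\) twice, so
Lemma~\ref{lem:intersection} gives (ii). Finally, two nonadjacent
vertices of \(Q^+\) would cover all of \(Q\) twice. Since
\(|Q|\ge4\lambda-1>2\lambda-1\), this proves (iii).
\end{proof}

Independent transversals were used to meet large cliques by
Rabern~\cite{rabern} and King~\cite{king}. We need transversals that
also avoid the neighborhoods of two further vertices, and the
intersection bound provides the room for this.

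\begin{lemma}\label{lem:avoid}
Let \(Q_1,\ldots,Q_p\) be disjoint large cliques, where \(p\ge0\). Let
\(U\) be an independent set of one or two vertices, disjoint from every
\(Q_i^+\). Then \(Q_1,\ldots,Q_p\) have an independent transversal that
is disjoint from \(N(U)\).
\end{lemma}

\begin{proof}
Put \(Y_i=Q_i\setminus N(U)\), and suppose that these classes have no
independent transversal. Apply Lemma~\ref{lem:haxell}. Relabel so that
the classes it provides are \(Y_1,\ldots,Y_{j+1}\), and
\(T=\{y_1,\ldots,y_j\}\) with \(y_i\in Y_i\). The set \(S=U\cup T\) is
independent.

Consider a vertex \(z\in Q_i\), where \(i\le j\). It lies in
\(N[y_i]\). If \(z\in N(U)\), or if a crossing edge joins \(z\) to
\(T\), then \(S\) covers \(z\) twice. Otherwise \(z\in Y_i\), and a
crossing edge joins \(z\) to \(X\). By Lemma~\ref{lem:large}(i), there
are at most \(j(2\lambda-1)\) vertices of this last kind.
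Lemma~\ref{lem:intersection} now gives
\[
 j(4\lambda-1)\le\sum_{i=1}^{j}|Q_i|
 \le\lambda(j+|U|)-1+j(2\lambda-1).
\]
Hence \(\lambda j\le\lambda|U|-1\), and so \(j<|U|\le2\).

\smallskip
\noindent\emph{Case \(j=0\).}
Here \(T\cup X\) is empty, so \(Y_1\) is empty and
\(Q_1\subseteq N(U)\). Lemma~\ref{lem:large}(ii) gives
\(|Q_1|\le4\lambda-2\), which is impossible.

\smallskip
\noindent\emph{Case \(j=1\).}
Write \(U=\{u_1,u_2\}\). A crossing edge joins \(y_1\) to \(T\cup X\),
so \(X=\{y_2\}\) for some \(y_2\in Y_2\). By
Lemma~\ref{lem:haxell}(iii), \(y_1\) is adjacent to all of \(Y_2\), and
\(y_2\) is adjacent to all of \(Y_1\).

By Lemma~\ref{lem:large}, each of \(u_1\) and \(y_1\) has at most
\(2\lambda-1\) neighbors in \(Q_2\). Thus some \(q\in Q_2\) is adjacent
to neither of them. The set \(\{u_1,y_1,q\}\) is independent, and it
covers twice every vertex of the three disjoint sets
\(N(u_1)\cap Q_1\), \(N(u_1)\cap Q_2\), and \(Y_2\). Consequently
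\[
 |N(u_1)\cap(Q_1\cup Q_2)|+|Y_2|\le3\lambda-1.
\]
Interchanging the indices \(1\) and \(2\) gives
\[
 |N(u_2)\cap(Q_1\cup Q_2)|+|Y_1|\le3\lambda-1.
\]
Every vertex of \(Q_1\cup Q_2\) is counted on the left of at least one
of these inequalities. Adding them, we obtain
\(8\lambda-2\le|Q_1|+|Q_2|\le6\lambda-2\), a contradiction.
\end{proof}

\section{Proof of the main theorems}\label{sec:proof}

\subsection{Exchanges in a maximum independent set}\label{sec:alpha}

Choose an independent set \(J\) and disjoint large cliques
\(Q_1,\ldots,Q_p\) such that
\begin{equation}\label{eq:system}
 |J|+p=\alpha(\Gamma),\qquad
 Q_i\cap N[J]=\varnothing\ \text{ for every }i,
\end{equation}
with \(p\) as large as possible. Such a choice exists, since a maximum
independent set satisfies~\eqref{eq:system} with \(p=0\). Put
\[
 R=V(\Gamma)\setminus\bigcup_{i=1}^{p}Q_i^+,\qquad
 R_w=\{u\in R:N[u]\cap J=\{w\}\}\quad(w\in J).
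\]

\begin{lemma}\label{lem:exchange}
We have \(R\subseteq N[J]\). For every \(w\in J\), the set \(R_w\) is a
clique with at most \(L-\lambda\) vertices.
\end{lemma}

\begin{proof}
Suppose that \(u\in R\setminus N[J]\), and let \(T\) be the transversal
given by Lemma~\ref{lem:avoid} for \(U=\{u\}\). By~\eqref{eq:system},
\(J\cup T\cup\{u\}\) is an independent set of size
\(\alpha(\Gamma)+1\), which is impossible.

Next suppose that \(u,u'\in R_w\) are distinct and nonadjacent. Neither
is \(w\), because \(R_w\subseteq N[w]\). Let \(T\) be given by
Lemma~\ref{lem:avoid} for \(U=\{u,u'\}\). Then
\((J\setminus\{w\})\cup T\cup\{u,u'\}\) is independent and again has
size \(\alpha(\Gamma)+1\). Hence \(R_w\) is a clique.

This clique is disjoint from \(Q_1,\ldots,Q_p\) and from
\(N[J\setminus\{w\}]\). If it were large, we could remove \(w\) from
\(J\) and put \(Q_{p+1}=R_w\). This would preserve~\eqref{eq:system}
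and increase \(p\).
\end{proof}

The final count is that of Fajtlowicz~\cite{fajtlowicz}, applied only
to \(R\).

\begin{proof}[Proof of Theorem~\ref{thm:alpha}]
By Lemma~\ref{lem:exchange}, each vertex of \(R\) either belongs to
some \(R_w\subseteq N[w]\) or is covered twice by \(J\). Therefore
\[
 2|R|\le\sum_{w\in J}\bigl(|N[w]|+|R_w|\bigr)
 \le|J|\bigl((L+\lambda)+(L-\lambda)\bigr)=2L|J|.
\]
Together with Lemma~\ref{lem:large}(iii), this gives
\(|\Gamma|\le Lp+L|J|=L\alpha(\Gamma)\). But \(\Gamma\) is
\(L\)-critical, so no counterexample exists.
\end{proof}

\subsection{Partial transversals}

The next statement is Theorem~\ref{thm:main} for colorings whose blue
components are small. The graph \(F\) will be the complement of the
host graph.

\begin{proposition}\label{prop:partial}
Let \(k,a,L\ge1\) and \(f\ge0\) be integers with
\begin{equation}\label{eq:param}
 L\ge ka,\qquad (k+1)f<k(L+1).
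\end{equation}
Let \(F\) be a graph of maximum degree at most \(f\) whose vertex set
is partitioned into classes of size at most \(a\). Then \(F\) has an
independent set of at least \(|F|/L\) vertices, no two in the same
class.
\end{proposition}

\begin{proof}
The case \(k=1\) is proved in Appendix~\ref{app:k1}, so let \(k\ge2\).
Form \(\Gamma\) from \(F\) by turning each class into a clique. We must
show that \(\alpha(\Gamma)\ge|\Gamma|/L\).

A clique of \(\Gamma\) on \(L+1>ka\) vertices would meet at least
\(k+1\) classes. One of them would contain at most \((L+1)/(k+1)\) of
its vertices, and each such vertex would have at least
\(k(L+1)/(k+1)>f\) neighbors in \(F\). Thus \(\omega(\Gamma)\le L\).

The maximum degree of \(\Gamma\) is at most \(\Delta=f+a-1\). Put
\(\lambda=\Delta+1-L\). By Theorem~\ref{thm:alpha}, it suffices to
check that \(6L\ge5\Delta+3\), or equivalently that
\(L\ge5\lambda-2\). This is clear if \(\lambda\le0\), so assume
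\(\lambda\ge1\). From~\eqref{eq:param},
\[
 k(k+1)\lambda\le k(kL+k-1)+(k+1)L-k(k+1)L=L+k(k-1).
\]
Since \(k\ge2\), it follows that
\[
 L\ge k(k+1)(\lambda-1)+2k\ge6\lambda-2\ge5\lambda-2.\qedhere
\]
\end{proof}

\subsection{The blue components}

It remains to pass to a coloring with small blue components. The
reduction through the minimum blue degree follows~\cite{amm}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put
\[
 a=t-1,\qquad L=\ceil{\frac{n}{r-1}}-1,\qquad
 f=\ceil{\frac{k(L+1)}{k+1}}-1.
\]
Then~\eqref{eq:param} holds, \(n>(r-1)L\), and the complement of \(G\)
has maximum degree at most \(f\).

Suppose that some coloring of \(G\) has no red \(K_r\) and no blue
\(P_t\). Let \(\Gamma\) be the graph on \(V(G)\) formed by the blue
edges and the nonedges of \(G\). Its independent sets are the red
cliques, so \(|\Gamma|>(r-1)L\ge L\alpha(\Gamma)\). Choose \(W\) such
that \(\Gamma[W]\) is \(L\)-critical.

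By Lemma~\ref{lem:critical}, every vertex of \(\Gamma[W]\) has degree
at least \(L\). Hence the blue graph on \(W\) has minimum degree at
least \(d=L-f\). By~\eqref{eq:param},
\((k+1)(d+1)\ge L+2\ge ka+2\), and therefore
\[
 2(k+1)(d+1)\ge2ka+4=(k+1)(a+1)+(k-1)(a-1)+2>(k+1)(a+1).
\]
Thus \(2d+1\ge a+1=t\). As there is no blue \(P_t\),
Lemma~\ref{lem:path} shows that every component of the blue graph on
\(W\) has at most \(a\) vertices.

Apply Proposition~\ref{prop:partial} to the complement of \(G[W]\),
with these components as classes. We obtain at least \(|W|/L\) vertices
that are pairwise adjacent in \(G\) and lie in different blue
components. They form an independent set of \(\Gamma[W]\), contrary to
\(|W|>L\alpha(\Gamma[W])\).
\end{proof}

\appendix

\section{The case \texorpdfstring{\(k=1\)}{k = 1}}\label{app:k1}

For \(k=1\), Proposition~\ref{prop:partial} is a deficiency version of
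Haxell's theorem, as in~\cite{amm}. We use the standard device of
adding auxiliary cliques.

\begin{proof}[Proof of Proposition~\ref{prop:partial} for \(k=1\)]
Now~\eqref{eq:param} says that \(a\le L\) and \(2f\le L\). Put
\(s=\ceil{|F|/L}\), and let \(p\) be the number of classes, so that
\(p\ge s\). Add \(p-s\) new disjoint copies of \(K_p\), each with one
vertex in every class and with no edges to the rest of the graph. An
independent transversal of the enlarged classes contains at most
\(p-s\) new vertices, and hence at least \(s\) vertices of \(F\), as
required.

Suppose that there is no such transversal, and take \(j\), \(Y\),
\(T\), and \(X\) from Lemma~\ref{lem:haxell}. Every new clique meets
\(Y\), so by (iii) it contains a vertex of \(T\cup X\). Applying (iii)
to that vertex shows that the clique contains a second one. Thus at
most \(2(j-p+s)\) vertices of \(T\cup X\) belong to \(F\). Every vertex
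of \(Y\cap V(F)\) is adjacent to one of them, so
\[
 |Y\cap V(F)|\le2f(j-p+s)\le L(j-p+s).
\]
The other \(p-j-1\) classes contain at most \(L(p-j-1)\) vertices of
\(F\). Altogether \(|F|\le L(s-1)\), contrary to the choice of \(s\).
\end{proof}

\end{document}
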